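# Online Makespan Minimization: A Short Proof that Dynamic Locking Beats LPT

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online makespan minimization over time, jobs are revealed at their release times and run without preemption on $m$ identical machines. The Longest Processing Time First (LPT) rule has competitive ratio $3/2$. Wang, Ying and Zhang proved that Generalized SLEEPY with dynamic locking has ratio $3/2-\Omega(1/m^2)$ for all $m\ge4$.

We give a short, self-contained proof of their theorem, for the same algorithm and the same parameters. We bound one quantity from both sides: the total time during which some job is waiting. This replaces the left-over lemma and all the workload estimates built on it. The margin below $3/2$ also improves, from $4^{-20}/m^2$ to $4^{-12}/m^2$.

**Keywords:** Online scheduling · Makespan minimization · Dynamic locking

## 1 Introduction

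Minimizing the makespan on identical machines is one of the oldest online problems. In its over-time version, a job becomes known when it is released, may be started at any later moment, and cannot be interrupted. An algorithm is $c$-competitive if its makespan is at most $c$ times the offline optimum on every instance.

Chen and Vestjens [1] showed that LPT, which gives each free machine a longest available job, has ratio exactly $3/2$ for $m\ge2$. Its weakness is that it may fill every machine just before a long job arrives. The SLEEPY algorithm of Noga and Seiden [5] pauses after each start and attains the optimal ratio $(5-\sqrt5)/2$ on two machines. Huang et al. [3] went below $3/2$ for all $m$ in a model that permits restarts.

Without restarts, Wang, Ying and Zhang [6] were the first to go below $3/2$ for every fixed $m$. Their Generalized SLEEPY algorithm locks all machines after each start, for a period governed by two parameters $\alpha$ and $\lambda$. Their main theorem states that for $m\ge4$, $\alpha=1/(4m^2)$ and $\lambda=4^{25/6}$, the ratio is at most $3/2-1/(4^{20}m^2)$. We prove the following slightly stronger statement.

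**Theorem 1.** *Let $m\ge4$, $0<\alpha\le 1/(4m^2)$ and $\lambda\ge70$. Generalized SLEEPY with dynamic locking is $(3/2-\varepsilon)$-competitive, where*
$$\varepsilon=\frac{\alpha}{5\lambda^{7/3}}.$$
*For $\alpha=1/(4m^2)$ and $\lambda=4^{25/6}$, its ratio is at most $3/2-1/(4^{12}m^2)$.*

### 1.1 Our Techniques

Scale the optimum to $1$, and suppose a job $n$ finishes at about $3/2$ or later. As in [6], we find more than $m$ *critical* jobs near the start of $n$, so the optimum puts two of them on one machine. A packing argument shows that some such pair contains a *late* job, one started no earlier than the release of $n$.

Most of the work in [6] goes into excluding this pair. That proof uses the left-over lemma of [3], a lower bound on the size of $n$, an induction along a chain of locks, and three workload comparisons relative to the last idle period. It ends with fifteen conditions on the parameters.

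We instead measure the total time $W$ during which some job is waiting. Outside the locks, all machines work whenever a job waits, so $W$ is at most about $1-\frac1{2m}$. A pair with a late job forces $W$ to be nearly $1$, whatever the size of $n$. The key case has two late jobs. There, the algorithm can lag behind the optimum at the beginning of the last waiting period only if jobs have *already* waited, and that earlier waiting also counts towards $W$.

Several ingredients come from earlier work.

- The critical jobs, their division into early and late, and the plan of the packing argument in Section 5.1 are from [6]. So is the pair of disjoint waiting intervals in Case 1 of Lemma 7.
- A count like the one in Lemma 3 occurs in one case of the three-machine analysis in [6].
- Lemma 2 is the elementary first step in the proof of the left-over lemma in [3]. Studying the last idle period before a delayed job goes back to [1].

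The contribution here is to reduce all late cases to one inequality for $W$. Every lemma we use is proved below.

### 1.2 Paper Organization

Section 2 defines the algorithm. Section 3 bounds $W$ and reduces Theorem 1 to two lemmas on critical jobs. Section 4 defines these jobs, Section 5 proves the two lemmas, and Section 6 checks the constants.

### 1.3 Further Related Work

Chen and Vestjens [1] also proved a lower bound of $1.3473$ for deterministic algorithms. With $\lambda=1$, Wang et al. [6] obtain ratio $1.482$ on three machines and show that $3/2$ cannot be beaten for $m\ge6$. We do not revisit those two results. The list model, where jobs must be assigned one at a time, originates with Graham [2]. See [4, 7] for recent lower bounds in that model.

## 2 Preliminaries

An instance is a finite set of jobs. Job $j$ has release time $r_j\ge0$ and size $p_j>0$. Let $\sigma$ be the algorithm's schedule and $\pi$ an optimal one. In $\sigma$, job $j$ starts at $s_j$ and completes at $C_j=s_j+p_j$. It is *pending* during $[r_j,s_j)$ and *running* during $[s_j,C_j)$.

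### 2.1 The Generalized SLEEPY Algorithm

Whenever no lock is in force, a machine is free, and some released job has not started, the algorithm of [6] does the following.

1. **LPT rule.** Start a longest such job $j$ on a free machine, breaking ties arbitrarily.
2. **Dynamic locking.** Forbid all other starts during the *lock* $[s_j,s_j+\ell_j)$, where
$$\ell_j=\alpha\,\lambda^{-s_j/p_j}\,p_j .$$

These rules are invariant under rescaling time, so we assume that $\pi$ has makespan $1$. Thus $r_j+p_j\le1$ for all $j$, and $\sum_j p_j\le m$.

Take the parameters of Theorem 1 and put
$$\gamma=\tfrac12-\varepsilon,\qquad \delta=\alpha m .$$
We use three numerical facts, checked in Section 6:
$$\text{(A)}\ \ \gamma-\delta>\frac37,\qquad\quad \text{(B)}\ \ 1+\delta-\frac{\gamma}{m-1}\le2\gamma-\delta,\qquad\quad \text{(C)}\ \ \lambda^{1/5}\ge\frac73 .$$

### 2.2 Efficiency of the Algorithm

**Definition 1.** A time is *waiting* if some job is pending, *locked* if it lies in a lock, and *full* if $m$ jobs are running. We write $P(\theta)$ for the amount of work that $\sigma$ performs after time $\theta$.

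Each of these three sets of times is a finite union of intervals of the form $[x,y)$.

**Lemma 1.** *The locked times have total length at most $\delta$. Every waiting time is locked or full, and some job is running at every waiting time.*

*Proof.* We have $\sum_j\ell_j\le\alpha\sum_jp_j\le\delta$. At a waiting time that is neither locked nor full, the algorithm would start a job, which would make that time locked. Finally, a job runs throughout its own lock because $\ell_j<p_j$. ∎

**Lemma 2.** *Let $0\le\theta\le1$, and suppose that every job released before $\theta$ starts before $\theta$. Then*
$$P(\theta)\le m(1-\theta)+\sum_{j:\ s_j<\theta<C_j}(s_j-r_j).$$

*Proof.* The schedule $\pi$ performs at most $m(1-\theta)$ work after $\theta$. A job with $r_j\ge\theta$ is processed entirely after $\theta$ in both schedules. Any other job contributes to $P(\theta)$ only if $s_j<\theta<C_j$. In that case $\sigma$ has $p_j-(\theta-s_j)$ of it left at time $\theta$, while $\pi$ has at least $p_j-(\theta-r_j)$ left. The difference is at most $s_j-r_j$. ∎

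## 3 Overview of Our Analysis

Suppose for contradiction that some job completes after $1+\gamma$. Let $n$ be the first such job to start. Since $r_n+p_n\le1$, we have
$$C_n>1+\gamma,\qquad s_n-r_n>\gamma,\qquad C_j\le1+\gamma\ \text{ whenever } s_j<s_n. \tag{1}$$

Let $z$ be the smallest time such that some job is running at every time in $[z,C_n)$. By Lemma 1, $z\le r_n$. Moreover,
$$\text{every job with } C_j\ge z \text{ has } r_j\ge z. \tag{2}$$
Indeed, a job violating (2) would be pending or running throughout $[r_j,z)$. By Lemma 1, this contradicts the minimality of $z$.

Let $W$ be the total length of the waiting times in $[z,s_n)$.

**Lemma 3 (Waiting budget).** $W<2\gamma-\delta$.

*Proof.* At least one job runs throughout $[z,C_n)$. By Lemma 1, the full times in this interval have total length at least $W-\delta$. By (2), Lemma 2 applies at $\theta=z$ with an empty sum. Hence
$$(C_n-z)+(m-1)(W-\delta)\le P(z)\le m(1-z).$$
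So $(m-1)(W-\delta)\le m-C_n<m-1-\gamma$. This gives $W<1+\delta-\gamma/(m-1)$, and (B) finishes the proof. ∎

*Proof of Theorem 1.* Lemma 6 below shows that a late critical pair exists. Lemma 7 shows that such a pair forces $W>2\gamma-\delta$, contradicting Lemma 3. Hence every job completes by time $1+\gamma=3/2-\varepsilon$. The stated constant is computed in Section 6. ∎

## 4 Basic Discussion: The Critical Jobs

Let $t\le s_n$ be the smallest time such that all of $[t,s_n)$ is locked; possibly $t=s_n$. Put $d=t-r_n$. Lemma 1, (1) and (A) give
$$t\ge s_n-\delta,\qquad d>\gamma-\delta>\tfrac37. \tag{3}$$

The *locking chain* is $S=\{j: t\le s_j\le s_n\}$, and we put $k=|S|\ge1$. By the minimality of $t$, a lock that meets $[t,s_n)$ cannot begin before $t$. Therefore
$$s_n-t\le\sum_{j\in S\setminus\{n\}}\ell_j. \tag{4}$$

In a short interval just before $t$, no time is locked and $n$ is pending. So this interval is full and no job starts in it. Hence exactly $m$ jobs satisfy $s_j<t\le C_j$.

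**Definition 2.** These $m$ jobs and the $k$ jobs of $S$ are the *critical jobs*. A critical job $j$ is *early* if $s_j<r_n$, and *late* otherwise. Two critical jobs that share a machine in $\pi$ form a *critical pair*. The pair is *late* if at least one of its jobs is late.

Every critical job has $s_j\le s_n$ and $C_j\ge t>z$. By (2), it is released at or after $z$.

**Lemma 4.** *An early critical job has $p_j\ge t-s_j>d$. A late critical job has $p_j\ge p_n$.*

*Proof.* The first claim follows from $C_j\ge t$ and $s_j<r_n$. A late critical job other than $n$ starts while $n$ is pending, so the LPT rule gives the second. ∎

## 5 Further Discussion of Critical Pairs

### 5.1 Early Jobs Cannot Form All the Pairs

The next lemma says that early jobs have longer locks than the jobs of the chain. It is the only place where we need the locks to be dynamic.

**Lemma 5.** *Let $\mu=\frac37\,\alpha\,\lambda^{-7r_n/3}$. Then $\mu>2\varepsilon$, every early critical job $i$ has $\ell_i\ge\mu$, and every $j\in S\setminus\{n\}$ has $\ell_j\le\mu$.*

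*Proof.* The first claim holds because $r_n\le1$ and $3/7>2/5$. An early critical job $i$ has $s_i<r_n$ and $p_i>3/7$, which gives the second.

Let $j\in S\setminus\{n\}$ and put $x=3/2-t$. We have $s_j\ge t$, and $C_j<3/2$ by (1), so $0<p_j<x$. Also $r_n<t-3/7$ by (3). Using the AM–GM inequality,
$$\frac{s_j}{p_j}-\frac{7r_n}{3}\ \ge\ \frac tx-\frac{7t}{3}+1\ =\ \frac{3}{2x}+\frac{7x}{3}-\frac72\ \ge\ \sqrt{14}-\frac72\ >\ \frac15 .$$
Since $p_j\le1$, fact (C) gives $\ell_j\le\alpha\lambda^{-1/5}\lambda^{-7r_n/3}\le\mu$. ∎

**Lemma 6.** *There is a late critical pair.*

*Proof.* Suppose not. Then a machine of $\pi$ that holds several critical jobs holds only early ones. These are longer than $1/3$, so it holds exactly two. As there are $m+k$ critical jobs, at least $k$ machines hold two early critical jobs each.

Take $k$ such machines. Among their $2k$ early critical jobs, let $a$ be the first to start in $\sigma$, and let $b$ be its partner in $\pi$. All $2k$ jobs start before $r_n$, and by Lemma 5 their starts are at least $\mu$ apart. So $s_a<r_n-(2k-1)\mu$, and Lemma 4 gives
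$$p_a>d+(2k-1)\mu,\qquad p_b>d .$$
By (1), (4) and Lemma 5,
$$d=(s_n-r_n)-(s_n-t)>\gamma-(k-1)\mu .$$
Hence $p_a+p_b>2\gamma+\mu>2\gamma+2\varepsilon=1$. This is impossible for two jobs on one machine of $\pi$. ∎

### 5.2 A Late Critical Pair Forces Too Much Waiting

**Lemma 7.** *If there is a late critical pair, then $W>2\gamma-\delta$.*

*Proof.* Let $a,b$ be the pair, with $a$ preceding $b$ in $\pi$. Then
$$z\le r_a\le1-p_a-p_b. \tag{5}$$

*Case 1: $a$ is early and $b$ is late.* We have $s_a\ge t-p_a\ge s_n-\delta-p_a$ and $p_b\ge p_n$. By (5),
$$s_a-r_a\ge s_n+p_n-1-\delta>\gamma-\delta .$$
The waiting intervals $[r_a,s_a)$ and $[r_n,s_n)$ are disjoint, and the second is longer than $\gamma$. So $W>2\gamma-\delta$.

In the other two cases $a$ is late, so $s_a\ge r_n$ and $p_a\ge p_n$. Then $a$ or $n$ is pending at every time in $[r_a,s_n)$, and (5) gives
$$s_n-r_a\ge s_n+p_n-1+p_b>\gamma+p_b. \tag{6}$$

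*Case 2: $a$ is late and $b$ is early.* Here $p_b>d>\gamma-\delta$, so $W>2\gamma-\delta$ by (6).

*Case 3: $a$ and $b$ are both late.* Let $\theta$ be the smallest time such that all of $[\theta,s_n)$ is waiting. Then $\theta\le r_a\le1$, and $\theta\ge z$ by Lemma 1. Let $B$ be the total length of the waiting times in $[z,\theta)$, so that $W=B+(s_n-\theta)$.

By the minimality of $\theta$, every job released before $\theta$ starts before $\theta$. At most $m$ jobs satisfy $s_j<\theta<C_j$. By (2), each of them has $[r_j,s_j)\subseteq[z,\theta)$, and hence $s_j-r_j\le B$. Lemmas 1 and 2 now give
$$m(s_n-\theta-\delta)\le P(\theta)\le m(1-\theta)+mB .$$
Thus $B\ge s_n-1-\delta$. Combining this with (6) and $p_b\ge p_n$,
$$W\ge B+(s_n-r_a)>(s_n-1-\delta)+(\gamma+p_n)>2\gamma-\delta .\qquad ∎$$

## 6 Bounds on the Parameters

For (A), we have $\delta\le1/(4m)\le1/16$ and $\varepsilon\le\alpha/5\le1/320$. So $\gamma-\delta\ge\frac7{16}-\frac1{320}>\frac37$.

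Fact (B) is equivalent to $(2m-1)\varepsilon+2(m-1)\delta\le\frac12$. Since $\varepsilon\le\alpha$ and $\delta=\alpha m$, the left side is at most $(2m^2-1)\alpha<\frac12$.

Fact (C) holds because $(7/3)^5=16807/243<70$.

Finally, take $\alpha=1/(4m^2)$ and $\lambda=4^{25/6}>4^4>70$. Since $4^{5/18}>\sqrt2>5/4$,
$$\frac1\varepsilon=20\cdot4^{10-5/18}\,m^2<16\cdot4^{10}\,m^2=4^{12}m^2 .$$

## 7 Conclusion

The analysis of Generalized SLEEPY reduces to one packing argument and two bounds on the waiting time. This also shows where the factor $1/m^2$ enters. The waiting budget has slack $\gamma/(m-1)$, while the locks may occupy time $\alpha m$, so the proof needs $\alpha=O(1/m^2)$. We leave open whether some deterministic algorithm beats $3/2$ by a constant independent of $m$.
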